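# Matroids with Lagrangian Lifts are Regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** We build an algebraic cycle with tropicalization $V\subset\mathbb R^n$, in every characteristic, from Lagrangian lifts of $V$ to $(\mathbb C^*)^n$ which bound no holomorphic disks below a growing area threshold. After rescaling, this applies near every point of any tropical variety with a Hamiltonian isotopic family of lifts. We deduce that a matroid whose Bergman fan has such a family is regular. This disproves Hicks's conjecture that every tropical variety has a geometric Lagrangian lift. For matroids without an $M(K_4)$ minor we prove the converse.

## 1. Introduction

### 1.1 Lagrangian Lifts and Realizability

The SYZ picture [SYZ96] attaches two lifting problems to a tropical subvariety $V\subset Q=\mathbb R^n$. One asks for a subvariety of an algebraic torus with tropicalization $V$. The other asks for a Lagrangian in $X=(\mathbb C^*)^n$ whose projection to $Q$ approximates $V$. The first problem often has no solution. The second has been solved for smooth curves and hypersurfaces [Mat18, Mik19, MR20, Hi20].

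The expectation has been that the Lagrangian always exists, and that non-realizability appears only in its Floer theory. Hicks made this precise in [Hi22]. He defined a *geometric Lagrangian lift* to be a Hamiltonian isotopic family of embedded Lagrangians shrinking onto $V$, and conjectured that every tropical subvariety has one. Assuming an extension of family Floer theory, he also proved that an unobstructed lift gives an analytic realization of $V$.

Existence has been unclear even for curves. Sheridan and Smith asked which vertices have embedded, graded, locally exact lifts [SS21, Remark 4.15]. For a four-valent vertex in $\mathbb R^3$, Haney constructed a singular lift and an immersed double of it [Ha24].

We show that the existence of a lift is a strong arithmetic condition on $V$.

### 1.2 Summary of Results

Section 2 defines tame Lagrangians, $\epsilon$-lifts and geometric lifts. It also defines $\hbar(L)$, the least area of a holomorphic disk on $L$ for the most favourable almost complex structure.

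Sections 3 and 4 construct a mirror cycle from counts of holomorphic strips. The construction uses no virtual techniques and no homological mirror symmetry.

**Theorem A.** *Let $V\subset Q$ be a tropical subvariety of any dimension. Suppose that $V$ has tame spin $\epsilon$-lifts $L^\epsilon$ with $\hbar(L^\epsilon)\to\infty$ as $\epsilon\to0$; for instance, lifts bounding no holomorphic disks. Then for every $p$, prime or zero, $V$ is the tropicalization of an effective algebraic cycle over a valued field of characteristic $p$. Without the spin hypothesis this holds for $p=2$.*

Along a Hamiltonian isotopy $\hbar$ is constant, so magnifying a neighbourhood of a point of $V$ sends it to infinity. In Section 5 we combine this observation with information about leading coefficients. Recall that a matroid is *regular* if it is representable over every field.

**Theorem B.** *If $V$ has a geometric lift, then every star of $V$ is realizable in every characteristic. If one of these stars is the Bergman fan $B(M)$ of a matroid $M$, then $M$ is regular.*

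*More quantitatively, if $M$ is not regular, there is a constant $C$ such that every tame spin $\epsilon$-lift $L$ of $B(M)$ over the ball of radius $C\epsilon$ has $\hbar(L)<C\epsilon$.*

The tropical line in $\mathbb R^3$ with rays $e_1,e_2,e_3,-e_1-e_2-e_3$ is the Bergman fan of $U_{2,4}$. It therefore has no geometric lift and no exact embedded spin lift, although it is the tropicalization of a complex line. This disproves the conjecture of [Hi22]. The uniform matroids $U_{r,m}$ with $2\le r\le m-2$ give counterexamples in every positive dimension and every codimension at least two.

Section 6 constructs lifts.

**Theorem C.** *Let $M$ be a loopless matroid with no $M(K_4)$ minor; for instance, any matroid for which $B(M)$ has dimension one or codimension at most two. The following are equivalent:*

1. *$B(M)$ has a geometric lift.*
2. *$B(M)$ has an exact graded geometric lift.*
3. *$M$ is regular.*
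4. *$M$ has no $U_{2,4}$ minor.*

We do not decide whether the remaining regular matroids have lifts; the first open case is $M(K_4)$. Unlike the conditional theorem of [Hi22], Theorem A does not treat bounding cochains.

The idea of the proof is as follows. We test $L$ against a Lagrangian mirror to a fibre of a finite projection $(\mathbb K^*)^n\to(\mathbb K^*)^d$. The coordinate functions act on the Floer complex, and their characteristic polynomials do not depend on the position of the fibre. The cycle is the joint spectrum of these operators.

Several ingredients are borrowed. Floer theory below the bubbling threshold is due to Chekanov [Ch98]. The operators are of the type introduced by Seidel [Se97]; compare [Han19]. Moving the fibre is a form of Fukaya's trick [Fu10, Ab14]. A different, sheaf-theoretic passage between modules on the torus and singular Lagrangians appears in [KW24]. Appendix A contains the linear algebra we need.

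## 2. Background: Tropical Varieties and their Lifts

### 2.1 Tropical Geometry

A *tropical subvariety* $V\subset Q$ of dimension $d$ is a finite rational polyhedral complex of pure dimension $d$, balanced for positive integer weights $w_\sigma$ on its facets. We write $V^{\rm sing}$ for the union of the cells of dimension less than $d$. For a facet $\sigma$, let $N_\sigma$ be its tangent lattice and $\sigma^\perp\subset Q^*$ the annihilator of $N_\sigma$. The *star* of $V$ at $q$ is the weighted fan $\Sigma$ for which $V=q+\Sigma$ near $q$.

We call $V$ *realizable in characteristic $p$* if $V=\operatorname{trop}(Y)$ as weighted complexes, where $Y$ is an effective cycle in a torus over a real-valued field of equal characteristic $p$. We use the min convention. Tropicalization commutes with pushforward along homomorphisms of tori [ST08], [Gu13, Theorem 13.17].

Let $M$ be a loopless matroid of rank $d+1$ on a set $E$. Its *Bergman fan* $B(M)\subset\mathbb R^E/\mathbb R\mathbf 1$ has one cone for each chain of proper nonempty flats, spanned by their indicator vectors. All weights are one.

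An effective cycle with tropicalization $B(M)$ has degree one, so it is a linear space. Its Plücker coordinates $\mathrm{pl}_B$ are nonzero exactly for the bases $B$ of $M$, and these all have the same valuation [MS15, §§3.6, 4.4]; see also [KP11, Proposition 4.2]. A matroid is regular if and only if it has a representation in characteristic zero with all Plücker coordinates in $\{0,\pm1\}$ [Ox11].

### 2.2 Tame Lagrangians and Lifts

Write $X=Q\times T^n$ with $T^n=Q^*/\mathbb Z^n$, projection $\pi:X\to Q$, and $\omega=d\eta$ for $\eta=\sum q_i\,d\theta_i$. Lagrangians are oriented and properly embedded.

An almost complex structure $J$ is *bounded for $L$* if there is a complete metric with the following properties:

- its curvature is bounded and its injectivity radius is bounded below;
- $\omega$ and $J$ are bounded, and $\omega(v,Jv)\ge c|v|^2$ for some $c>0$;
- $L$ has bounded second fundamental form and a tubular neighbourhood of uniform width.

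We call $L$ *tame* if such a $J$ exists. These are the usual hypotheses for the monotonicity inequalities for holomorphic curves with boundary on $L$ [ALP94, Si94].

By monotonicity, the infimum $\hbar(L,J)$ of the areas of nonconstant $J$-disks on $L$ lies in $(0,\infty]$. Set $\hbar(L)=\sup_J\hbar(L,J)$, the supremum over bounded $J$. This number is invariant under all symplectomorphisms of $X$. It is multiplied by $t$ under the dilation $q\mapsto tq$.

A facet $\sigma$ has a periodized conormal $L_\sigma=\sigma\times\sigma^\perp/(\sigma^\perp\cap\mathbb Z^n)$. The orientation of $Q$ orients it, since $\sigma^\perp=(Q/T\sigma)^*$.

**Definition 2.1.** A Lagrangian $L$ is an *$\epsilon$-lift of $V$ over $U\subset Q$* if, over the points of $U$ at distance more than $\epsilon$ from $V^{\rm sing}$, it is the oriented union of $w_\sigma$ disjoint fibrewise translates of $L_\sigma$ for each facet $\sigma$. We omit $U$ when $U=Q$. A *geometric lift* of $V$ is a family of mutually Hamiltonian isotopic, tame, spin $\epsilon$-lifts $L^\epsilon$, for all small $\epsilon>0$.

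In [Hi22, Definition 3.0.2] the lifts are also graded, the conormals are untranslated, and an admissibility condition at infinity takes the place of tameness. A lift of a tropical curve is a finite union of half-cylinders outside a compact set, so it is automatically tame. Thus the four-valent line is a counterexample in the sense of [Hi22] as well.

## 3. Characteristic Polynomials from Floer Theory

The theorems are immediate when $d=0$ or $d=n$, so assume $0<d<n$. Choose lattice coordinates $q=(a,b)\in\mathbb R^d\times\mathbb R^{n-d}$ such that $\ell(q)=a$ is injective on every cell of $V$. Then $|b|\le C_0(1+|a|)$ on $V$ for some $C_0\ge1$. Write $\theta=(\alpha,\beta)$ for the dual coordinates, and $m=(m',m'')$ for $m\in\mathbb Z^n$.

Throughout this section, $R>6C_0$ and $L$ is a tame $\epsilon$-lift over the ball of radius $2R$, with $\epsilon\le1$. Fix a bounded $J$ and a finite number $\hbar\le\hbar(L,J)$. Put $R'=R/2C_0$. Then

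$$\pi(L)\ \text{ is disjoint from the compact set }\ \{|a|\le R',\ |b|=R\}.\tag{1}$$

Let $k$ be a prime field, with $k=\mathbb F_2$ if $L$ is not spin. Let $\Lambda$ be the Novikov field over $k$, with parameter $T$ and valuation $\operatorname{val}$.

### 3.1 Test Lagrangians

We work in the cover $\tilde X=Q\times T^d\times\mathbb R^{n-d}$, and let $\tilde L$ be the preimage of $L$. Put

$$g_0(\theta)=R\sqrt{1+|\beta|^2}.$$

Its differential maps $\mathbb R^{n-d}$ diffeomorphically onto the open ball of radius $R$. Let $\mathcal G$ be the set of functions $g_0+h$ on $T^d\times\mathbb R^{n-d}$ such that $h$ and all its derivatives are bounded and $dh\to0$ at infinity. This set is convex and translation invariant.

For $|a|\le R'$ and $g\in\mathcal G$, define

$$K_{a,g}=\{(q,\theta): q=(a,0)+dg(\theta)\}\subset\tilde X .$$

This Lagrangian lies over a bounded subset of $Q$ and is a deformation retract of $\tilde X$. By (1), it stays a positive distance from $\tilde L$ outside a compact set.

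Let $g_s$ be a path in $\mathcal G$ which is constant for $\pm s\gg0$, with ends $g_\pm$ such that $K_{a,g_\pm}$ is transverse to $\tilde L$. Its *length* is $\int\|\partial_sg_s\|_\infty\,ds$. We consider strips $u:\mathbb R\times[0,1]\to\tilde X$ satisfying

$$\partial_su+J_{s,t}\,\partial_tu=0,\qquad u(s,0)\in\tilde L,\qquad u(s,1)\in K_{a,g_s},$$

which converge to intersection points $x_\pm$ as $s\to\pm\infty$. The structures $J_{s,t}$ are $\omega$-tame and independent of $s$ for $\pm s\gg0$. They equal $J$ when $t=0$ and outside a compact subset of $\tilde X$.

**Lemma 3.1.** *For data in a compact family, strips whose area is bounded by a constant less than $\hbar$ form a compact space up to breaking.*

*Proof.* First project to $X$. Outside a fixed compact set the strips are $J$-holomorphic and have boundary only on $L$. By monotonicity their projections stay in a compact subset of $X$.

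Next suppose that their gradients are unbounded. Apply deck transformations to keep the blow-up points in a compact set. The translated data subconverge, because the derivatives of $dg_s$ are bounded. Rescaling, monotonicity and removal of singularities then produce a nonconstant bubble of area less than $\hbar$. It is a sphere, a $J$-disk on $\tilde L$, or a disk on the graph of a closed one-form over $T^d\times\mathbb R^{n-d}$. The first is excluded by exactness, the second by the choice of $\hbar$, and the third because the graph is a deformation retract. So the gradients are bounded.

Finally, where $|\beta|$ is large the two boundary conditions are a definite distance apart. Each $s$ for which $u(s,\cdot)$ lies in that region therefore contributes a definite amount to $\int|\partial_tu|^2dt$. The area bound limits the measure of the set of such $s$, and the gradient bound then limits $|\beta|$. Ordinary Gromov–Floer compactness now applies. ∎

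### 3.2 Floer Complexes

For every intersection point $x$, choose a lift $\hat\alpha(x)\in\mathbb R^d$ of its $\alpha$-coordinate. Define $j(u)\in\mathbb Z^d$ and the energy $\mathcal E(u)$ by

$$\int_{u(\cdot,1)}d\alpha=\hat\alpha(x_+)-\hat\alpha(x_-)-j(u),\qquad \mathcal E(u)=\int u^*\omega-\int(\partial_sg_s)(u(s,1))\,ds .$$

The energy differs from the area by at most the length of the path. By Stokes' theorem,

$$\mathcal E(u)=\int_{u(\cdot,0)}\eta+\langle j(u),a\rangle-G(x_+)+G(x_-),\qquad G(x_\pm)=\langle a,\hat\alpha(x_\pm)\rangle+g_\pm(x_\pm).\tag{2}$$

Give $\Lambda[\xi^{\pm}]=\Lambda[\xi_1^{\pm1},\dots,\xi_d^{\pm1}]$ the Gauss valuation

$$\nu_a\Big(\sum c_j\xi^j\Big)=\min_j\big(\operatorname{val}c_j+\langle j,a\rangle\big).$$

Put $\zeta^j=T^{-\langle j,a\rangle}\xi^j$, which has valuation zero, and assign to $u$ the weight

$$\operatorname{wt}(u)=T^{\mathcal E(u)}\zeta^{j(u)}.$$

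Let $\mathcal R_a$ be the ring $\{\nu_a\ge0\}$ modulo the ideal $\{\nu_a\ge\hbar\}$.

**Proposition 3.2.** *For generic auxiliary data, weighted counts of rigid strips define the following.*

- *For each $g\in\mathcal G$ with $K_{a,g}$ transverse to $\tilde L$, a $\mathbb Z/2$-graded complex $C(a,g)$, free over $\mathcal R_a$ on the finite set $\tilde L\cap K_{a,g}$.*
- *For each $\lambda>\|g-g'\|_\infty$, an even chain map $\Phi^\lambda:C(a,g)\to C(a,g')$. It counts strips along a path of length less than $\lambda$, with weights $T^\lambda\operatorname{wt}(u)$.*

*Up to homotopy, $\Phi^\lambda$ is independent of choices, is compatible with deck transformations, and satisfies $\Phi^{\lambda'}\Phi^\lambda\simeq\Phi^{\lambda+\lambda'}$. When $g=g'$ we have $\Phi^\lambda\simeq T^\lambda$.*

*Proof.* We have $\mathcal E(u)+\lambda\ge\int u^*\omega\ge0$. So all weights lie in $\{\nu_a\ge0\}$, and only strips of area less than $\hbar$ contribute. The same holds for homotopies, since the paths of length less than $\lambda$ form a convex set.

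By Lemma 3.1 there is no bubbling. Transversality is achieved by perturbing $J_{s,t}$ for $t>0$ and perturbing the path [FHS95, Oh93]. The standard gluing arguments then give all the identities, as in [Ch98].

Parities come from intersection signs. When $k\ne\mathbb F_2$, signs come from the spin structure on $L$ and the translation invariant spin structure on $K_{a,g}$ [FOOO09, Chapter 8]. ∎

Changing the lifts $\hat\alpha$ conjugates all maps by diagonal matrices with entries $\zeta^j$.

### 3.3 Independence from the Fibre

Fix $m\in\mathbb Z^n$ and put $\lambda=R|m|+3$. Choose $g$ with $\|g-g_0\|_\infty<1$ and $K_{a,g}$ transverse to $\tilde L$. Let $g^m(\alpha,\beta)=g(\alpha,\beta-m'')$, so that $\|g-g^m\|_\infty<\lambda$. The deck transformation by $-m''$ identifies $C(a,g^m)$ with $C(a,g)$. Composing it with $\Phi^\lambda$ gives an endomorphism

$$\Psi^m:C(a,g)\to C(a,g).$$

Expand its superdeterminant (see Appendix A) as

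$$\operatorname{sdet}(1+v\Psi^m)=\sum_{i\ge0}\gamma_iv^i,$$

and set, for $i\ge1$,

$$c_{m,i}(a)=T^{-i\lambda}\xi^{im'}\gamma_i,\qquad \hbar_{m,i}=\hbar-i(2R|m|+7).$$

**Proposition 3.3.** *The element $c_{m,i}(a)\in\Lambda[\xi^\pm]$ is independent of all choices modulo $\{\nu_a\ge\hbar_{m,i}\}$. If $|a_0|,|a_1|\le R'$ and $j\in\mathbb Z^d$, then the coefficients of $\xi^j$ in $c_{m,i}(a_0)$ and $c_{m,i}(a_1)$ differ by an element of valuation at least*

$$\hbar_{m,i}-\max\big(\langle j,a_0\rangle,\langle j,a_1\rangle\big).$$

*Proof.* Let $\Psi$ and $\Psi'$ come from two sets of choices. Let $\Theta$ and $\Theta'$ be the maps $\Phi^2$ from the first complex to the second and back. Then $\Theta'\Psi'\Theta\simeq T^4\Psi$ and $\Theta\Theta'\Psi'\simeq T^4\Psi'$. Lemma A.1 gives $T^{4i}\gamma_i=T^{4i}\gamma_i'$ in $\mathcal R_a$. Since $|\langle m',a\rangle|\le R|m|$, the first claim follows.

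For the second claim, fix regular data at $a$. Choose $\hbar'\in(\hbar-1,\hbar)$ which is not a value of $\mathcal E+\lambda$ on a rigid strip. Take $a'$ close to $a$, and regular data at $a'$ close to the data at $a$. By Lemma 3.1 and the implicit function theorem, the rigid strips with $\mathcal E+\lambda<\hbar'$ for the two sets of data are in sign-preserving bijection. Broken limits are excluded by index, because the data at $a$ are regular.

Now $\gamma_i$ is an integer combination of products of $i$ matrix entries arranged in closed cycles. In such a product the terms $G(x_\pm)$ of (2) cancel. The strips involved therefore contribute

$$\pm\,T^{\,i\lambda+\oint\eta}\ \xi^{\sum j(u)},$$

where the integral is over the loops in $L$ formed by their boundaries $u(\cdot,0)$. Since $\eta|_L$ is closed, this monomial is the same at $a$ and at $a'$. Products involving any other strip have valuation at least $\hbar'$.

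So the coefficient of $\xi^j$ is locally constant along the segment from $a_0$ to $a_1$, modulo elements of valuation at least $\hbar_{m,i}-\max\langle j,a\rangle$. The maximum over the segment is attained at an endpoint. ∎

No information about $L$ near $V^{\rm sing}$ was used. In particular, the number of generators of $C(a,g)$ may be arbitrarily large there.

### 3.4 Leading Terms

Call $a$ *good* if $|a|\le R'$ and its distance from $\ell(V^{\rm sing})$ exceeds $\epsilon$. For good $a$ we use $g=g_0$. The points of $V$ over $a$ are $q_\sigma=(a,b_\sigma)$, one for each facet $\sigma$ with $a\in\ell(\sigma)$.

The torus $\sigma^\perp/(\sigma^\perp\cap\mathbb Z^n)$ covers the $\beta$-torus with degree $[\mathbb Z^d:\ell(N_\sigma)]$. Hence $K_{a,g_0}$ meets $\tilde L$ in

$$w_\sigma\,[\mathbb Z^d:\ell(N_\sigma)]\tag{3}$$

points over $q_\sigma$, and nowhere else.

These intersections are transverse and all have the same sign. Indeed, $T\sigma$ is the graph of a linear map $\mathbb R^d\to\mathbb R^{n-d}$. For every such graph $W$, the oriented space $W\oplus W^\perp$ is transverse to $K_{a,g_0}$ at every point, and these graphs form a connected set. We declare this parity to be even.

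Thus $C(a,g_0)$ has zero differential, and homotopic endomorphisms of it are equal. Let $x_1,\dots,x_D$ be its generators. Let $\mu_i$ be the sum of the $i$ smallest of the numbers $\langle m,\pi(x_1)\rangle,\dots,\langle m,\pi(x_D)\rangle$.

**Proposition 3.4.** *For good $a$ there are $D\times D$ matrices $A^m$ and $A_0^m$ over $\Lambda[\xi^\pm]$ with the following properties.*

1. *$A^m$ represents $T^{-\lambda}\xi^{m'}\Psi^m$, and its entries satisfy $\nu_a\ge\mu_1$.*
2. *$A^m_0$ has one diagonal block for each $q_\sigma$. This block has one nonzero entry in each row and column, which is a signed monomial of valuation $\langle m,q_\sigma\rangle$. If $m\in\sigma^\perp$, the block is diagonal with entries $\pm T^{\langle m,q_\sigma\rangle}$.*
3. *$\nu_a\big(\operatorname{tr}\wedge^iA^m-\operatorname{tr}\wedge^iA_0^m\big)>\mu_i$ for $1\le i\le D$.*

*Proof.* Use the path $g_0(\beta-sm'')$ for $0\le s\le1$. The intersections stay transverse along it. A point over $q_\sigma$ moves in its fibre with velocity $\hat m$, the unique vector of $\sigma^\perp$ whose second component is $m''$. Transport the lifts $\hat\alpha$ and the orientations along this motion.

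For the constant path at any $s$, with the structure $J$, the only strips of sufficiently small area are the constant ones, and these are regular. By Lemma 3.1, nearby data have exactly one strip of small energy for each generator, and all other strips have energy bounded below by a positive constant.

For a step of size $\Delta$, the small strip follows the moving intersection point. It has $j=0$, and by (2) its energy is $\Delta\langle m'',b_\sigma\rangle$. By compactness we can subdivide $[0,1]$ into steps $\Delta_1,\dots,\Delta_N$ whose continuation maps, with the factors $T^\lambda$ removed, are

$$U_\kappa\,T^{\Delta_\kappa S},\qquad S=\operatorname{diag}\big(\langle m'',b(x)\rangle\big),\qquad \nu_a(U_\kappa-1)>0 .$$

The final deck transformation is a matrix $\Pi$ which permutes the generators over each $q_\sigma$, with entries $\pm\zeta^j$. Set

$$A^m=\xi^{m'}\,\Pi\,U_NT^{\Delta_NS}\cdots U_1T^{\Delta_1S},\qquad A_0^m=\xi^{m'}\,\Pi\,T^S .$$

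Property (1) follows from Proposition 3.2.

If $m\in\sigma^\perp$ then $\hat m=m$. Each generator over $q_\sigma$ then returns to itself with its lift shifted by $m'$, so $\Pi$ acts on it by $\pm\zeta^{-m'}$. This gives (2).

For (3), let $\mu=\mu_i-i\langle m',a\rangle$ be the least eigenvalue of $S$ acting as a derivation on $\wedge^i$. Let $\mathrm{Pr}$ be the projection onto its eigenspace. Each factor $\wedge^i(U_\kappa T^{\Delta_\kappa S})$ equals $T^{\Delta_\kappa\mu}(\mathrm{Pr}+\cdots)$, where the dots have positive valuation. Hence $\wedge^iA^m$ and $\wedge^iA^m_0$ are both of the form $\xi^{im'}T^\mu\big((\wedge^i\Pi)\,\mathrm{Pr}+\cdots\big)$. ∎

## 4. Construction of the Mirror Cycle

Theorem A is a special case of the following statement.

**Theorem 4.1.** *Let $L_r$, $r\in\mathbb N$, be tame $\epsilon_r$-lifts of $V$ over the balls of radius $\rho_r$, where $\epsilon_r\to0$, $\rho_r\to\infty$ and $\hbar(L_r)\to\infty$. Let $k$ be a prime field, equal to $\mathbb F_2$ unless the $L_r$ are spin. Then $V=\operatorname{trop}(Y)$ for an effective cycle $Y$ over a valued extension $\mathbb K$ of $\Lambda$.*

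Choose bounded $J_r$, finite numbers $\hbar_r\le\hbar(L_r,J_r)$, and $R_r\le\rho_r/2$, with $R_r\to\infty$ and $\hbar_r/R_r\to\infty$. We apply Section 3 to each $L_r$. For fixed $m$ and $i$, the precisions $\hbar_{m,i}$ tend to infinity with $r$. Call $a$ *generic* if $a\notin\ell(V^{\rm sing})$. A generic $a$ is good for all large $r$.

### 4.1 Passing to the Limit

Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. For a field $F$ with a real valuation $\nu$, let $F^\sharp$ be the ring of sequences in $F$ whose valuations are bounded below, modulo those with $\lim_{\mathcal U}\nu=\infty$. This is a field, and it carries two valuations.

- The *real valuation* is $\lim_{\mathcal U}\nu$.
- The *fine valuation* $\nu^\sharp$ records the sequence of valuations. It takes values in the ordered group of bounded real sequences modulo $\mathcal U$, which contains $\mathbb R$.

Set

$$\mathbb K=\Lambda^\sharp,\qquad F_a=(\Lambda(\xi),\nu_a)^\sharp .$$

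Then $F_a$ contains $\mathbb K(\xi)$, and restricts on it to the Gauss valuation at $a$. We extend $\nu^\sharp$ to an algebraic closure $\bar F_a$. This also extends the real valuation.

For generic $a$, the matrices $A^m$ of Proposition 3.4 define matrices over $F_a$, which we denote by the same symbol. By Proposition 3.2, the relations

$$A^{m}A^{\tilde m}=A^{m+\tilde m},\qquad A^{(m',0)}=\xi^{m'}$$

hold for $L_r$ up to errors of valuation at least $\hbar_r-O(R_r)$. They therefore hold exactly over $F_a$.

**Proposition 4.2.** *The characteristic polynomial $\chi_m$ of $A^m$ has coefficients in $\mathbb K[\xi^\pm]$, and does not depend on the generic point $a$.*

*Proof.* Up to sign, the coefficients are the classes of the sequences $c_{m,i}(a)$. Fix $m$ and $i$. By Proposition 3.4 there is a constant $C$ such that, for every generic $a$ and all large $r$,

$$\nu_a(c_{m,i}(a))\ge-C(1+|a|).$$

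Fix a generic $a_0$ and a number $t\ge1+4|a_0|$. Choose finitely many generic points $a_1$ with $|a_1|\le t$, so that every $j\in\mathbb Z^d$ satisfies $\langle j,a_1\rangle\le-t|j|/2$ for one of them. For that point, $\langle j,a_0-a_1\rangle\ge t|j|/4$. By Proposition 3.3, the $\xi^j$-term of $c_{m,i}(a_0)$ satisfies

$$\nu_{a_0}\ \ge\ \min\big(\hbar_{m,i},\ t|j|/4-2Ct\big).$$

This holds for all $j$ at once when $r$ is large. So the sum of the terms with $|j|\ge8C+4$ has valuation at least $t$ for large $r$. As $t$ was arbitrary, this sum vanishes in $F_{a_0}$.

The finitely many remaining coefficients lie in $\mathbb K$. They are independent of $a_0$ by Proposition 3.3. The degree $D$ is the largest $i$ for which $c_{m,i}$ is nonzero in the limit, so it too is independent of $a_0$. ∎

### 4.2 The Joint Spectrum

Triangularize the commuting matrices $A^m$ over $\bar F_a$. The diagonal entries are $D$ characters of $\mathbb Z^n$, that is, points $y_1,\dots,y_D$ of the $n$-dimensional torus. Write $z^m$ for the monomial functions on this torus. The values $z^m(y_\kappa)$ are the roots of $\chi_m$, so they are integral over $\mathbb K[\xi^\pm]$. Also $z^{(m',0)}(y_\kappa)=\xi^{m'}$.

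By the Brauer–Nesbitt theorem, the polynomials $\chi_m$ determine the multiset $\{y_\kappa\}$ of $\overline{\mathbb K(\xi)}$-points. It is therefore Galois invariant and independent of $a$.

In positive characteristic we must also check inseparability. The field $\mathbb K$ is perfect, and the derivations $\xi_i\partial_{\xi_i}$ extend to $F_a$ because they do not decrease $\nu_a$. So $F_a$ is separable over $\mathbb K(\xi)$, and each $y_\kappa$ has the same inseparable degree over both fields. The multiplicity of $y_\kappa$ is divisible by this degree, because the matrices are defined over $F_a$.

It follows that $\{y_\kappa\}$ is the geometric fibre of an effective zero-cycle over $\mathbb K(\xi)$. Let $Y$ be its closure in the torus over $\mathbb K$. This is an effective $d$-cycle, finite over the $\xi$-torus.

**Lemma 4.3.** *Let $a$ be generic.*

1. *The valuation vectors of $y_1,\dots,y_D$, for either valuation, are the points $q_\sigma$ with the multiplicities (3).*
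2. *Suppose that $m\in\sigma^\perp$ for every facet $\sigma$ over $a$ with $\langle m,q_\sigma\rangle=0$. Then every $z^m(y_\kappa)$ of valuation zero has residue $\pm1$ for the fine valuation.*

*Proof.* By Proposition 3.4(2), the eigenvalues of the block of $A_0^m$ at $q_\sigma$ have fine valuation $\langle m,q_\sigma\rangle$. By Proposition 3.4(3), the difference between $\chi_m$ and the characteristic polynomial of $A^m_0$ lies strictly above the Newton polygon of the latter. The strict inequality survives in the limit because we use $\nu^\sharp$. So the two polynomials have the same Newton polygon and the same residual polynomials.

Taking $m$ which separates the finitely many vectors involved gives (1). Under the hypothesis of (2), the residual polynomial of slope zero is a product of factors $v\pm1$. ∎

*Proof of Theorem 4.1.* For $a$ outside finitely many hyperplanes, the valuation vectors of the $y_\kappa$ form the fibre of $\operatorname{trop}(Y)$ over $a$, with each point counted by its weight times the lattice index as in (3). For a hypersurface this is the Newton polygon description of its tropicalization. The general case follows by pushing forward along $(\xi,z^m)$, with $m$ separating the fibre, since this map sends $Y$ to the divisor of $\chi_m$.

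By Lemma 4.3(1), $\operatorname{trop}(Y)$ and $V$ have the same weighted fibres over a dense set of $a$. The map $\ell$ is finite on both. Hence $\operatorname{trop}(Y)=V$. ∎

## 5. Regularity of Matroids

**Proposition 5.1.** *In Theorem 4.1, suppose that $V=B(M)$. Then $M$ has a representation over an extension of $k$ whose Plücker coordinates all lie in $\{0,\pm1\}$. In particular $M$ is binary, and it is regular if the lifts are spin.*

*Proof.* By Section 2.1, $Y$ is a linear space over $\mathbb K$ with matroid $M$, and its nonzero Plücker coordinates have equal real valuations.

Let $B$ and $B'=B-e+e'$ be adjacent bases. On $Y$ we have

$$z_{e'}=\pm\frac{\mathrm{pl}_{B'}}{\mathrm{pl}_B}\,z_e+\sum_{f\in B-e}c_fz_f,\tag{4}$$

where the $c_f$ have non-negative real valuation.

Choose a complete flag of flats whose largest proper member is the span of $B-e$, and let $\sigma_0$ be the corresponding facet. In the interior of $\sigma_0$ we have $q_f>q_e=q_{e'}$ for all $f\in B-e$.

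Choose $a$ in the interior of $\ell(\sigma_0)$ with $\mathbb Q$-linearly independent coordinates. Since $V$ is a rational fan, each $q_\sigma$ is a rational linear function of $a$. So $a$ is generic, and $\langle m,q_\sigma\rangle=0$ implies $m\in\sigma^\perp$. The hypothesis of Lemma 4.3(2) thus holds for every $m$.

By Lemma 4.3(1), some $y_\kappa$ has valuation vector $q_{\sigma_0}$. Evaluate (4) there and divide by $z_e$. The sum over $f$ has positive valuation. The left side has fine valuation zero and residue $\pm1$, by Lemma 4.3(2). Therefore $\mathrm{pl}_{B'}/\mathrm{pl}_B$ is a unit for $\nu^\sharp$ with residue $\pm1$.

Any two bases are joined by a sequence of exchanges. So, after scaling, all nonzero Plücker coordinates are units with residue $\pm1$. Reducing $Y$ to the residue field of $\nu^\sharp$ gives the required representation. Taking $k=\mathbb F_2$ shows that $M$ is binary, and taking $k=\mathbb Q$ shows that it is regular. ∎

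*Proof of Theorem B.* Let $L^\epsilon$ be a geometric lift. The numbers $\hbar(L^\epsilon)$ all equal some $\hbar_0>0$. Let $\Sigma$ be the star at $q_0$, and suppose that $V=q_0+\Sigma$ within distance $2\rho$ of $q_0$.

For small $\epsilon$, the map $q\mapsto(q-q_0)/\sqrt\epsilon$ takes $L^\epsilon$ to a $\sqrt\epsilon$-lift of $\Sigma$ over the ball of radius $\rho/\sqrt\epsilon$. Its threshold is $\hbar_0/\sqrt\epsilon$. Theorem 4.1 and Proposition 5.1 now apply to $\Sigma$.

Suppose the quantitative statement fails. Then for every $r$ there is a tame spin $\epsilon_r$-lift of $B(M)$ over the ball of radius $r\epsilon_r$, with threshold at least $r\epsilon_r$. Dilating by $1/(\epsilon_r\sqrt r)$ and applying Proposition 5.1 shows that $M$ is regular. ∎

**Remark 5.2.** The proof uses only a ball in $Q$ and a lower bound for $\hbar$. Theorem B therefore also holds when $Q$ is a tropical torus and the lifts are closed: their preimages in $X$ are tame, with $\hbar$ bounded below uniformly in $\epsilon$.

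## 6. Lifts of Series-Parallel Matroids

In Theorem C, the implications $(2)\Rightarrow(1)$ and $(3)\Rightarrow(4)$ are clear, and $(1)\Rightarrow(3)$ is Theorem B. It remains to prove $(4)\Rightarrow(2)$. We do this by symplectic reduction of a product of pairs of pants.

### 6.1 A Pair of Pants

We use the hyperkähler rotation of a line, as in [Mat18, Mik19], and flatten its ends. On the curve $z_0+z_1+z_2=0$ in the torus of $\mathbb{CP}^2$, set

$$q_i=-\log|z_i|,\qquad 2\pi\theta_i=\arg(z_{i+1}/z_{i+2}),$$

with indices modulo 3. Here $q\in\mathbb R^3/\mathbb R\mathbf 1$ and $\sum\theta_i=0$. This is a special Lagrangian surface. It is exact, since the periods of $\eta$ around the punctures vanish.

The coordinates $\theta$ record the shape of the triangle with sides $z_i$. So $\theta$ maps the non-real points diffeomorphically onto two open triangles, whose edges lie on the circles $\theta_i=\frac12$. It maps the three real arcs to the vertices, where all $\theta_i\in\frac12\mathbb Z$.

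On the end $z_1\to0$, write $z_1/z_0=e^{-t+2\pi i\alpha}$. The surface is given there by

$$\theta_1=\tfrac12+\partial_tS,\qquad q_2-q_0=\partial_\alpha S,$$

where

$$2\pi S=\operatorname{Im}\operatorname{Li}_2(-z_1/z_0)=-\sin(2\pi\alpha)\,\psi(t,\alpha),\qquad\psi=e^{-t}+O(e^{-2t}).$$

The estimate holds with all derivatives. For large $t$ we modify $\psi$ so that $\partial_t^2\psi>0$ for $t<t_1$ and $\psi=0$ for $t\ge t_1$. To do this, first interpolate to $e^{-t}$, and then change this function of one variable. Treat the other two ends in the same way, using the cyclic symmetry.

The result is an exact graded lift $P$ of the tropical line in the plane. Its $k$-th end is the half-cylinder on which $\theta_k=\frac12$ and the two other coordinates $q_i,q_j$ are equal. By convexity of $\psi$, the map $\theta$ is still a diffeomorphism from the complement of these half-cylinders and the three arcs onto the open triangles.

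**Lemma 6.1.** *Let $x_\nu,x_\nu'$ be sequences in $P$ whose $\theta$-coordinates converge to the same $\theta^0$, and put $\delta^\nu=q(x_\nu)-q(x'_\nu)$. Suppose that $I\subset\{0,1,2\}$ satisfies $\sum_{i\in I}\theta^0_i\notin\frac12\mathbb Z$. Then $\delta^\nu_i-\delta^\nu_j\to0$ for some $i\in I$ and $j\notin I$.*

*Likewise, if $w$ is tangent to $P$ at a point over $\theta^0$ and $d\theta(w)=0$, then $dq_i(w)=dq_j(w)$ for some $i\in I$ and $j\notin I$.*

*Proof.* The set $I$ is proper and nonempty, and $\theta^0$ is not a vertex. If $\theta^0$ lies in an open triangle, the two sequences have the same limit, and $w=0$.

Otherwise $\theta^0_k=\frac12$ for exactly one $k$. Then $I$ is neither $\{k\}$ nor its complement, so it separates the other two indices $i,j$. Both sequences approach the $k$-th half-cylinder, along which $q_i-q_j$ and its differential vanish. ∎

### 6.2 Reduction

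Let $M$ have no $U_{2,4}$ or $M(K_4)$ minor. Adding a parallel element places the Bergman fan in a linear subspace and multiplies a lift by a circle. So we may assume that $M$ is simple, and as before that $0<d<n$.

Then $M$ is the cycle matroid of a connected graph $G$ with no $K_4$ minor [Br71, Ox11]. Such a graph is a spanning subgraph of a graph $G^+$ built from triangles $\Delta_1,\dots,\Delta_d$, each glued to the earlier ones along one edge [Di17, §7.3]. Let $E\subset E^+$ be the edge sets, and put $H=E^+\setminus E$.

The way the triangles are glued gives an isomorphism of lattices

$$\mathbb Z^{E^+}/\mathbb Z\mathbf 1\ \cong\ \prod_\Delta\mathbb Z^\Delta/\mathbb Z\mathbf 1 .$$

It identifies $B(M(G^+))$ with a product of $d$ tropical lines. The dual coordinates are related by $\theta_e=\sum_{\Delta\ni e}\theta_{\Delta,e}$.

Let $f$ be the projection forgetting the coordinates in $H$. The linear spaces of $G^+$ and $G$ are both parametrized birationally by potentials on the vertices, up to translation and scaling. Therefore

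$$f_*B(M(G^+))=B(M).\tag{5}$$

Choose $c\in(\mathbb R/\mathbb Z)^H$ such that $\sum_{e\in\Gamma}c_e\notin\frac12\mathbb Z$ for every nonempty $\Gamma\subset H$. Let $P^+=\prod_\Delta P$, and let

$$Z=P^+\cap\{\theta_e=c_e\ \text{ for all } e\in H\}.$$

Forgetting the coordinates in $H$, and translating in $\theta$, maps $Z$ to $X$. Let $L$ be the image.

**Proposition 6.2.** *$L$ is an embedded, tame, exact, graded and spin $C$-lift of $B(M)$, for some constant $C$.*

*Proof.* **Embeddedness.** Let $x_\nu,x'_\nu\in Z$ be points whose images in $X$ are at distance tending to zero. We claim that their distance in the ambient space of $P^+$ also tends to zero.

After passing to a subsequence, their $\theta$-coordinates have a common limit $\theta^0$. Normalize $\delta^\nu=q(x_\nu)-q(x'_\nu)$ so that $\delta^\nu_e\to0$ for $e\in E$. We may assume that every $\delta_e^\nu$ converges in $[-\infty,\infty]$.

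Suppose that some limit is nonzero. After exchanging the sequences if necessary, the set $\Gamma=\{e:\lim\delta_e^\nu>0\}$ is a nonempty subset of $H$. We have

$$\sum_\Delta\ \sum_{e\in\Delta\cap\Gamma}\theta^0_{\Delta,e}=\sum_{e\in\Gamma}c_e\notin\tfrac12\mathbb Z .$$

So Lemma 6.1 applies to some triangle $\Delta$, with $I=\Delta\cap\Gamma$. It gives $i\in\Gamma$ and $j\notin\Gamma$ with $\delta^\nu_i-\delta^\nu_j\to0$. This contradicts the definition of $\Gamma$, and proves the claim.

The same argument for tangent vectors shows that no nonzero vector tangent to $P^+$ at a point of $Z$ has $d\theta=0$ and $dq$ supported on $H$. As $P^+$ is Lagrangian, it follows that the intersection defining $Z$ is transverse and that $Z\to X$ is a Lagrangian immersion. By the claim, it is injective.

**Tameness.** Decompose each factor $P$ into a compact part and three half-cylinders. This writes $Z$ as a finite union of pieces $Z_\tau+\tau$, where $\tau$ is a cone of the product of tropical lines and $Z_\tau$ is compact. The local geometry of each piece is invariant under translation along $\tau$.

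If $Z_\tau$ is nonempty, then $f$ is injective on the span of $\tau$, because $Z\to X$ is an immersion. So this map is proper, and $L$ has bounded second fundamental form. The claim above gives a tubular neighbourhood of uniform width. Thus the standard complex structure is bounded for $L$.

**The lifting property.** Pieces with $\dim\tau<d$ lie over a bounded neighbourhood of $f(\tau)\subset B(M)^{\rm sing}$.

Let $\dim\tau=d$. If $f$ is not injective on the span of $\tau$, the piece is empty. Otherwise it gives $[N_{f\tau}:f(N_\tau)]$ translates of the periodized conormal of $f(\tau)$, away from a bounded neighbourhood of $\partial f(\tau)$. By (5), exactly one translate lies over each facet of $B(M)$.

Orient $Z$ as a transverse intersection. The sign comparing this orientation with the standard orientation of the conormal depends continuously on the span of $\tau$, among $d$-planes meeting $\mathbb R^H$ trivially. These planes form a connected set, since $d<n$. So the sign is the same for all facets, and we may take it to be positive.

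**Brane data.** The form $\eta$ on $L$ pulls back to the restriction of the exact form $\eta|_{P^+}$. Transverse reduction along a constant isotropic distribution preserves the Maslov class. Finally, $TZ$ is stably trivial, because $TP^+$ and the normal bundle of $Z$ in $P^+$ are trivial. ∎

*Proof of Theorem C.* Let $L^\epsilon$ be the dilation of $L$ by $\epsilon/C$. These are exact, graded, spin, tame $\epsilon$-lifts of $B(M)$.

The isotopy between them is generated along $L^\epsilon$ by a multiple of a primitive of $\eta|_L$. This primitive has bounded derivatives of all orders, including order zero, because $\eta$ vanishes on the half-cylinders of $P$. Extending it over the uniform tubular neighbourhood gives a Hamiltonian with complete flow. So the $L^\epsilon$ form a geometric lift. ∎

## Appendix A. Superdeterminants

Let $C=C_0\oplus C_1$ be a $\mathbb Z/2$-graded finite free module over a commutative ring $\mathcal R$. For an even endomorphism $U\equiv1\pmod v$ of $C[[v]]$, put

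$$\operatorname{sdet}U=\det(U|_{C_0})\big/\det(U|_{C_1}).$$

This is multiplicative. The identity $\det(1+vAB)=\det(1+vBA)$ gives

$$\operatorname{sdet}(1+vAB)=\operatorname{sdet}(1+vBA)^{\pm1},$$

with exponent $+1$ when $A$ and $B$ are even, and $-1$ when they are odd.

**Lemma A.1.** *If $C$ is a complex and $\Psi$ is an even chain map, then $\operatorname{sdet}(1+v\Psi)$ depends only on the homotopy class of $\Psi$. For even chain maps $A:C\to C'$ and $B:C'\to C$, it takes the same value on $AB$ and on $BA$.*

*Proof.* The second statement is the identity above. For the first, let $\Psi'=\Psi+dh+hd$. Put $U=1+v\Psi$ and $h'=U^{-1}h$. Since $U$ commutes with $d$ and $d^2=0$,

$$1+v\Psi'=U\,(1+vh'd)\,(1+vdh').$$

The last two factors have inverse superdeterminants, because $d$ and $h'$ are odd. ∎
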